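# Cantor families of quasicircles without fibrewise surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi proved that the disconnected Julia set of a postcritically bounded polynomial semigroup contains Cantor families of uniform quasicircles densely. We give a short proof from classical function theory. It also shows that one quasiconformal map makes all the curves of a family round. A final section, not needed for this proof, recovers Sumi's accompanying theorem on fibrewise dynamics.

## 1. Statement and background

Let $G$ be a semigroup of polynomials of degree at least two, not necessarily compactly generated. Its Fatou set $F(G)\subset\hat{\mathbb C}$ is its set of normality, and its Julia set $J(G)$ is the complement. Let $P$ be the closure in $\mathbb C$ of the set of finite critical values of all elements of $G$. Write $G\in\mathcal G_{dis}$ if $P$ is bounded and $J(G)$ is disconnected. A semigroup is *hyperbolic* if the closure of the set of all its critical values lies in its Fatou set.

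For a sequence $\gamma=(\gamma_1,\gamma_2,\dots)$ of polynomials, put $f_{\gamma,n}=\gamma_n\circ\dots\circ\gamma_1$. Let $J_\gamma$ be the set where $(f_{\gamma,n})_n$ is not normal. A set $E'$ *surrounds* $E$ if $E$ lies in a bounded component of $\mathbb C\setminus E'$.

**Theorem A.** *Let $G\in\mathcal G_{dis}$, and let $V\subset\hat{\mathbb C}$ be an open set meeting $J(G)$. There are $g_1,g_2\in G$ such that, with $H=\langle g_1,g_2\rangle$ and $\Sigma=\{g_1,g_2\}^{\mathbb N}$, the following hold.*

1. *$J(H)\subset J(G)$.*
2. *For some nonempty open set $U$, the sets $g_1^{-1}(\overline U)$ and $g_2^{-1}(\overline U)$ are disjoint subsets of $U$.*
3. *$H$ is hyperbolic.*
4. *The sets $J_\gamma$, $\gamma\in\Sigma$, have these properties.*
   - (a) *They are connected, pairwise disjoint and totally ordered by surrounding, and their union is $J(H)$.*
   - (b) *They are the components of $J(H)$.*
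   - (c) *They are $\kappa$-quasicircles, with $\kappa$ independent of $\gamma$.*
   - (d) *The map $\gamma\mapsto J_\gamma$ is injective, and continuous for the Hausdorff metric.*
   - (e) *Every $J_\gamma$ meets $V\cap J(G)$.*
   - (f) *If $g_1$ and $g_2$ both occur infinitely often in $\gamma$, then $J_\gamma$ meets the boundary of no component of $F(G)$.*
5. *One quasiconformal homeomorphism of $\hat{\mathbb C}$ maps a Cantor set of concentric round circles onto $J(H)$.*

### Previous work

Statements 1–4 are Sumi's theorem [S2, Theorem 3.14]. His proof is the only one I know. It passes through his theorem on fibrewise dynamics [S2, Theorem 3.11], and relies on:

- uniform fibrewise quasiconformal surgery, which solves uncountably many Beltrami equations [S3, Theorem 4.1];
- the structure theory of $\mathcal G_{dis}$ [S1, Theorem 2.20];
- density of repelling periodic points for semigroups [HM];
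- lower semicontinuity of fibrewise Julia sets [S3, Lemma 3.4];
- the results of [S0] on nonconstant limit functions and continuity of Julia sets.

Building on that theory, Stankewitz and Sumi [SS] found Cantor families separating prescribed Fatou components. For a single hyperbolic rational map whose Julia set is a Cantor set of circles, Qiu and Yang [QY] proved the analogue of statement 5 by the classical pull-back argument. Their proof starts from the fact that the Julia components are quasicircles.

### What is new

Our proof uses none of the five ingredients above. One application of Montel's theorem gives an annulus crossed by $V$, and two explicit words pull this annulus back disjointly into itself. The annulus has analytic boundary, so the pull-back argument applies before anything is known about the sets $J_\gamma$. This gives statement 5, and statement 4 is then read off from round circles.

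Versions of Lemmas 1–3 occur in [S1] and [SS], and separating preimages by high iterates is an idea from [S2]. Section 3 adapts the lifting scheme used in [QY]. All these steps are proved here in full.

### Tools

We use Montel's theorem, the Schwarz–Pick lemma, covering spaces, and conformal mapping of simply and doubly connected domains, including extension across analytic boundaries. For a polynomial $g$, the filled Julia set $K(g)$ has connected complement and boundary $J(g)$. Both $K(g)$ and $J(g)$ are connected if $K(g)$ contains the finite critical values [M, §9].

We also use two basic facts from [LV, Chapters I–II].

- **(Q1)** A homeomorphism of $\hat{\mathbb C}$ that is $\kappa$-quasiconformal off finitely many circles is $\kappa$-quasiconformal.
- **(Q2)** The $\kappa$-quasiconformal homeomorphisms of $\hat{\mathbb C}$ with given values at three points form a compact family under uniform convergence.

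## 2. Two preimages of one annulus

Fix $G\in\mathcal G_{dis}$. The set $P$ is compact and nonempty. For $g\in G$, the chain rule gives $g(P)\subset P$. Thus $P\subset K(g)$, so $K(g)$ and $J(g)$ are connected. Since $g$ is open, $g^{-1}(J(G))\subset J(G)$. By Montel's theorem, a closed set with at least three points that is backward invariant under a semigroup contains the Julia set of that semigroup.

A *disc* will mean a bounded Jordan domain with regular analytic boundary. A *ring* is a closed annulus $A=\overline{D'}\setminus D$, where $D,D'$ are discs with $P\subset D\Subset D'$. Its *sides* are $A^-=D$ and $A^+=\hat{\mathbb C}\setminus\overline{D'}$.

**Lemma 1.** *Let $g\in G$. If $D$ is a disc containing $P$, so is $g^{-1}(D)$. Hence, for a ring $A$, the set $g^{-1}(A)$ is a ring with sides $g^{-1}(A^\pm)$, and $g:g^{-1}(A)\to A$ is a covering of degree $\deg g$.*

*Proof.* The map $g$ is a covering over the cylinder $\mathbb C\setminus D\cong S^1\times[0,\infty)$. Every component of the preimage is unbounded, and the preimage contains the exterior of a large circle. So the preimage is connected, and is again a cylinder. Thus $g^{-1}(\partial D)$ is a single analytic Jordan curve, with inside $g^{-1}(D)$. This disc contains $P$ because $g(P)\subset P$. ∎

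**Lemma 2.** *There are $a,b\in G$ with $K(a)\subset\operatorname{int}K(b)$.*

*Proof.* We first note:

$(*)$ If $E$ is a continuum, $\emptyset\ne E_0\subset E$, and $g^{-1}(E_0)$ is connected, then $g^{-1}(E)$ is connected.

Indeed, $g:g^{-1}(E)\to E$ is open and closed. So every nonempty clopen subset of $g^{-1}(E)$ maps onto $E$. It therefore meets, and hence contains, $g^{-1}(E_0)$.

Suppose one component $E$ of $J(G)$ contained $J(g)$ for every $g\in G$. By $(*)$ with $E_0=J(g)$, the set $g^{-1}(E)$ would be a connected subset of $J(G)$ containing $J(g)$. So $g^{-1}(E)\subset E$ for all $g$, and $J(G)=E$, a contradiction.

Hence $J(a)\cap J(b)=\emptyset$ for some $a,b\in G$. Name them so that a point of largest modulus in $K(a)\cup K(b)$ lies in $J(b)$. This point is outside $K(a)$, since otherwise it would lie in $J(a)$. The connected set $J(b)$ misses $\partial K(a)$, so it misses $K(a)$. Now $K(a)$ is connected, misses $\partial K(b)$, and shares $P$ with $K(b)$. The lemma follows. ∎

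Let $\Omega$ be the component of $\operatorname{int}K(b)$ containing $K(a)$. It is simply connected by the maximum principle.

**Lemma 3.** *The iterates $b^n$ converge locally uniformly on $\Omega$ to a point of $P$.*

*Proof.* Since $b(P)\subset P\subset\Omega$, we have $b(\Omega)\subset\Omega$. Take a disc $D$ with $P\subset D\Subset\Omega$. The disc $b^{-1}(D)$ contains $P$ and lies in $\operatorname{int}K(b)$, so it lies in $\Omega$. Thus $b$ is not injective on $\Omega$, and it strictly decreases the hyperbolic distance $d_\Omega$. A point minimizing $d_\Omega(z,b(z))$ on $P$ must therefore be fixed. By the Schwarz lemma it attracts $\Omega$ locally uniformly. ∎

**Proposition 4.** *Let $V$ be an open set meeting $J(G)$. There are a ring $B$ and maps $g_1,g_2\in G$ of degree at least three such that $V$ meets both sides of $B$, and $g_1^{-1}(B)$, $g_2^{-1}(B)$ are disjoint subsets of $\operatorname{int}B$.*

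*Proof.* By Montel's theorem, $h(V)$ meets $\partial\Omega$ for some $h\in G$. As $\partial\Omega\subset\partial K(b)$, the open set $h(V)$ contains points $v^-\in\Omega$ and $v^+\notin K(b)$. Level curves of the Riemann maps of $\Omega$ and $\hat{\mathbb C}\setminus K(b)$ bound a ring $A$ with
$$K(a)\cup\{v^-\}\subset A^-\Subset\Omega,\qquad v^+\in A^+\Subset\hat{\mathbb C}\setminus K(b).$$
Put $B=h^{-1}(A)$. Then $V$ meets both sides of $B$.

The iterates of $a$ tend to $\infty$ uniformly outside $A^-$. So for some $k$, the ring $A'=a^{-k}(A)$ lies in $A^-$ and is disjoint from $A$.

The iterates of $b$ tend uniformly to a point of $P$ on $\overline{A^-}$, and to $\infty$ on $\overline{A^+}$. Neither limit belongs to any ring. So for some $n\ge1$,
$$b^{-n}(A\cup A'\cup B)\subset\operatorname{int}A.$$
Define
$$g_1=b^n\circ a^k\circ b^n\circ h,\qquad g_2=b^n\circ b^n\circ h.$$
Since $b^{-n}(B)\subset A$, we have
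$$g_1^{-1}(B)\subset h^{-1}(b^{-n}(A')),\qquad g_2^{-1}(B)\subset h^{-1}(b^{-n}(A)).$$
The right-hand sets are disjoint and lie in $h^{-1}(\operatorname{int}A)=\operatorname{int}B$. ∎

## 3. Making the annuli round

Put $B_i=g_i^{-1}(B)$ and $d_i=\deg g_i$. The disjoint rings $B_1,B_2$ both surround $P$. Number them so that $B_2$ surrounds $B_1$.

Let $\varphi$ map a round annulus $R=\{0\le\log|z|\le\ell\}$ conformally onto $B$, inner boundary to inner boundary. Since $1/d_1+1/d_2<1$, there are disjoint closed intervals $I_1<I_2$ in $(0,\ell)$ of lengths $\ell/d_1$ and $\ell/d_2$. Put $R_i=\{\log|z|\in I_i\}$. Choose monomials $m_i(z)=c_iz^{d_i}$ with $m_i^{-1}(R)=R_i$.

For a word $w=i_1\dots i_n$, set
$$R_w=(m_{i_n}\circ\dots\circ m_{i_1})^{-1}(R),\qquad B_w=(g_{i_n}\circ\dots\circ g_{i_1})^{-1}(B).$$

**Proposition 5.** *Some quasiconformal homeomorphism $\Phi$ of $\hat{\mathbb C}$ satisfies $\Phi(R_w)=B_w$ for every word $w$, including the empty word.*

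*Proof.* Call a homeomorphism of $\hat{\mathbb C}$ *untwisted* if it maps $R$ onto $B$ and its restriction $R\to B$ is homotopic to $\varphi$ relative to $\partial R$.

*Step 1: an initial map.* Both $\varphi\circ m_i:R_i\to B$ and $g_i:B_i\to B$ are connected $d_i$-sheeted coverings of an annulus. So there is a conformal isomorphism $\varphi_i:R_i\to B_i$ with
$$g_i\circ\varphi_i=\varphi\circ m_i.$$
It takes inner boundary to inner boundary. Set $\Theta=\varphi_i$ on $R_i$ and $\Theta=\varphi$ on $\partial R$.

It remains to define $\Theta$ on the two components of $\hat{\mathbb C}\setminus R$ and on three annular gaps. All boundary values are orientation-preserving analytic diffeomorphisms. On the first two pieces, extend radially in Riemann coordinates. For a gap, identify source and target smoothly with $[0,1]\times\mathbb R/\mathbb Z$. Lift the two boundary maps to increasing diffeomorphisms $u_0,u_1$ of $\mathbb R$, and use
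$$(s,x)\mapsto\bigl(s,(1-s)u_0(x)+su_1(x)\bigr).$$
Each piece is bi-Lipschitz, so $\Theta$ is quasiconformal by (Q1).

Lift $\Theta|_R$ and $\varphi$ to the universal covering strips so that they agree on the inner edge. On the outer edge they differ by an integer translation. Adding a suitable integer to $u_1$ in one gap removes this difference. The straight-line homotopy between the lifts then shows that $\Theta$ is untwisted. Let $\kappa$ be the maximal dilatation of this $\Theta$.

*Step 2: pulling back.* Let $\Psi$ be untwisted and $\kappa$-quasiconformal. Lift the resulting homotopy from $\varphi\circ m_i$ to $\Psi\circ m_i$ through $g_i$, starting at $\varphi_i$. We get a map $\Psi_i:R_i\to B_i$, homotopic to $\varphi_i$ relative to $\partial R_i$, with
$$g_i\circ\Psi_i=\Psi\circ m_i.$$
As a map between connected coverings of equal finite degree, $\Psi_i$ is a homeomorphism. It is $\kappa$-quasiconformal because $g_i$ and $m_i$ are locally conformal on these annuli.

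Define $T\Psi$ to be $\Psi_i$ on $R_i$ and $\Theta$ elsewhere. This homeomorphism is $\kappa$-quasiconformal by (Q1). The lifted homotopies join it to $\Theta$, so it is untwisted. Moreover,
$$T\Psi\bigl(m_i^{-1}(E)\bigr)=g_i^{-1}\bigl(\Psi(E)\bigr)\qquad(E\subset R).\tag{1}$$

*Step 3: a limit.* By (1) and induction, $T^n\Theta$ maps $R_w$ onto $B_w$ whenever $w$ has length at most $n$. All these maps are $\kappa$-quasiconformal and equal $\varphi$ on $\partial R$. By (Q2), a subsequence converges uniformly to a $\kappa$-quasiconformal homeomorphism $\Phi$. Each $R_w$ is compact, so $\Phi(R_w)=B_w$. ∎

## 4. Proof of Theorem A

Replace $V$ by a component that meets $J(G)$, and apply Propositions 4 and 5. Statement 1 holds because $H\subset G$. Statement 2 holds with $U=\operatorname{int}B$.

Identify $\Sigma$ with $\{1,2\}^{\mathbb N}$, and let $\gamma|n$ be the word formed by the first $n$ letters of $\gamma$. In the coordinate $\log|z|$, the annuli $R_w$ are the intervals of the linear Cantor construction that begins with $I_1,I_2$. So the annuli $R_{\gamma|n}$ shrink to a circle $\{\log|z|=t(\gamma)\}$. Here $t$ is a homeomorphism from $\Sigma$ onto a Cantor set $C\subset(0,\ell)$, increasing for the lexicographic order. Put
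$$Z_\gamma=\Phi\bigl(\{\log|z|=t(\gamma)\}\bigr)=\bigcap_nB_{\gamma|n}=\{z:f_{\gamma,n}(z)\in B\text{ for all }n\}.$$

**Claim: $J_\gamma=Z_\gamma$.** The connected sets $g_i(B^\pm)$ miss $B$, and $g_i$ preserves $P$ and $\infty$. Hence $g_i(B^\pm)\subset B^\pm$. A point outside $Z_\gamma$ has a neighbourhood whose images eventually stay in one side of $B$. By Montel's theorem it is not in $J_\gamma$.

Conversely, take a Riemann coordinate $\zeta$ on $B^+$ with $\zeta(\infty)=0$. The Schwarz lemma gives $|\zeta\circ g_i|\le|\zeta|^2$, so all orbits in $B^+$ tend to $\infty$. Let $z\in Z_\gamma$. The round model shows that every neighbourhood of $z$ meets both sides of $B_{\gamma|n}$ for large $n$. So it meets the open set $f_{\gamma,n}^{-1}(B^+)$, whose points escape to $\infty$. The orbit of $z$ stays in $B$, so $z\in J_\gamma$. This proves the claim.

The compact set $\bigcup_\gamma J_\gamma=\Phi(\{\log|z|\in C\})$ lies in $J(H)$. It is backward invariant, since $g_i^{-1}(Z_\gamma)=Z_{i\gamma}$. Therefore
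$$J(H)=\Phi\bigl(\{\log|z|\in C\}\bigr).$$
This and the claim give 5, 4(b), 4(c) and 4(d). Statement 3 follows because $J(H)\subset B$ misses $P\cup\{\infty\}$.

The $J_\gamma$ are disjoint Jordan curves separating $B^-$ from $B^+$, which gives 4(a). The connected set $V$ meets both $B^-$ and $B^+$, so it meets every $J_\gamma$. This gives 4(e).

Finally, suppose both letters occur infinitely often in $\gamma$. Changing a single late letter shows that $C$ accumulates at $t(\gamma)$ from both sides. Let $W$ be a component of $F(G)$. Since $W\subset F(H)$, the values of $\log|\Phi^{-1}|$ on $W$ form an interval in $[-\infty,\infty]$ disjoint from $C$. The closure of such an interval cannot contain $t(\gamma)$. So $\overline W\cap J_\gamma=\emptyset$, which gives 4(f). ∎

## 5. Supplement: the fibrewise theorem

Theorem A is now proved. We show that Sumi's fibrewise theorem [S2, Theorem 3.11], which we bypassed, follows by the same method. The additional tool is Koebe's distortion theorem. We do not treat the separate results of [S2] that assume $G$ is semi-hyperbolic.

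Let $G\in\mathcal G_{dis}$ be generated by a set $\Gamma$ that is compact for uniform convergence on $\hat{\mathbb C}$. We use the following notation.

- $L$ is the set of points with bounded $G$-orbit, written $\hat K(G)$ in [S2].
- $J_{\min}$ is the component of $J(G)$ surrounded by all the others (see Lemma 6).
- $\Gamma_{\min}=\{g\in\Gamma:J(g)\subset J_{\min}\}$.
- For $\gamma\in\Gamma^{\mathbb N}$, the set $A_\gamma$ consists of the points where $f_{\gamma,n}\to\infty$, and $K_\gamma$ is its complement.
- $\hat J_\gamma$ is the fibre over $\gamma$ of the closure of $\bigcup_\omega\{\omega\}\times J_\omega$ in $\Gamma^{\mathbb N}\times\hat{\mathbb C}$.

**Theorem B.** *Let $S$ be a nonempty compact subset of $\Gamma\setminus\Gamma_{\min}$.*

1. *If $\gamma_n\notin\Gamma_{\min}$ infinitely often, every limit function of $(f_{\gamma,n})$ on a component of $\hat{\mathbb C}\setminus J_\gamma$ is constant.*
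2. *If $\gamma_n\in S$ infinitely often, then:*
   - (a) *$\hat{\mathbb C}\setminus J_\gamma$ has exactly one bounded component $U_\gamma$, and $\partial U_\gamma=\partial A_\gamma=J_\gamma$;*
   - (b) *each point of $U_\gamma$ is mapped into $\operatorname{int}L$ by some $f_{\gamma,n}$;*
   - (c) *$\hat J_\gamma=J_\gamma$, and $\omega\mapsto J_\omega$ is Hausdorff continuous at $\gamma$;*
   - (d) *$J_\gamma$ has zero area.*
3. *Let $W_{S,p}$ consist of those $\gamma$ such that, for every $l\ge1$, one of $\gamma_{l+1},\dots,\gamma_{l+p}$ lies in $S$. The sets $\hat J_\gamma=J_\gamma$, $\gamma\in W_{S,p}$, are $\kappa$-quasicircles for a single $\kappa$. The skew product $(\gamma,z)\mapsto((\gamma_2,\gamma_3,\dots),\gamma_1(z))$ over $W_{S,p}$ is hyperbolic: the closure of its postcritical orbits misses the closure of the union of its fibrewise Julia sets.*

Fix $r$ so large that $|g(z)|\ge2|z|$ for $|z|\ge r$ and $g\in\Gamma$. Then $J(G)$, $K_\gamma$ and $L$ are compact subsets of $\mathbb C$. The set $L$ is forward invariant and contains $P$. Montel's theorem gives $J_\gamma=\partial K_\gamma=\partial A_\gamma$, and the maximum principle shows that $A_\gamma$ is connected.

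The *hull* of a compact set is its union with its bounded complementary components.

**Lemma 6.** *The component $J_{\min}$ exists. Its hull $M$ contains $L$, and $h(M)\subset\operatorname{int}L$ for every $h\in\Gamma\setminus\Gamma_{\min}$.*

*Proof.* These facts are in [S1]; here is a direct argument. Let $E$ be a component of $J(G)$ and $x\in E$. Theorem A gives $u_n\in G$ with $\operatorname{dist}(x,J(u_n))\to0$. Any Hausdorff limit of the $J(u_n)$ is a continuum in $J(G)$ through $x$, so it lies in $E$. Thus every disc containing $E$ contains $K(u_n)\supset L$ for large $n$. Hence $L$ lies in the hull of $E$.

Join a point of $P$ by a segment to a nearest point of $J(G)$. The union of this segment and the component it reaches misses every other component but meets its hull. So the component reached is $J_{\min}$, and $J(G)\cap M=J_{\min}$.

For $h\in\Gamma$, Lemma 1 shows that $h^{-1}(M)$ is a decreasing intersection of closed discs. So it is a continuum with connected complement, and its boundary $h^{-1}(\partial M)$ is connected. By $(*)$, $h^{-1}(J_{\min})$ is connected.

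Also, $M$ is not a single point $z_0$. Otherwise every generator would be $z_0+c(z-z_0)^d$, with $c$ bounded and $d\ge2$, and this would put $z_0$ in $F(G)$.

If $h^{-1}(J_{\min})$ meets $M$, it lies in $J_{\min}$, and Montel's theorem gives $h\in\Gamma_{\min}$. So for $h\notin\Gamma_{\min}$, the connected set $h(M)$ misses $J_{\min}$. It meets $P$, so it lies in a component of $M\setminus J_{\min}$. On this domain $G$ is normal and is bounded at a point of $P$. The domain therefore lies in $L$. ∎

The next lemma is the classical area argument for Poincaré series (compare [Su]).

**Lemma 7.** *For every $\gamma\in\Gamma^{\mathbb N}$,*
$$\rho_n(w):=\sum_{f_{\gamma,n}(z)=w}|f_{\gamma,n}'(z)|^{-2}\longrightarrow0$$
*locally uniformly on $\mathbb C\setminus M$.*

*Proof.* All inverse branches are univalent on discs in the domain $\mathbb C\setminus M$. Koebe's theorem, applied along chains of round discs, gives $\max_E\rho_n\le c_E\min_E\rho_n$ for each compact $E\subset\mathbb C\setminus M$, with $c_E$ independent of $n$.

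Let $\Delta$ be a closed disc in $\{r<|w|<2r\}$. The sets $f_{\gamma,n}^{-1}(\Delta)$ are pairwise disjoint and lie in $\{|z|<2r\}$. Their areas $\int_\Delta\rho_n$ therefore tend to zero. Now apply the inequality to any $E\supset\Delta$. ∎

**Proof of B.2.** By Lemma 6 and compactness, there is a disc $D\supset M$ with $h(\overline D)\subset\operatorname{int}L$ for all $h\in S$. Enlarge $r$ so that $B=\{|z|\le r\}\setminus D$ is a ring.

Cut $\gamma$ just before each letter from $S$. Let $q_0,q_1,\dots$ be the compositions of the resulting blocks, where $q_0$ may be the identity. Put $Q_k=q_k\circ\dots\circ q_0$. For $k\ge1$,
$$q_k(\overline D)\subset\operatorname{int}L\subset D,\qquad q_k^{-1}(B)\subset\operatorname{int}B.$$
So $K_\gamma$ is the disjoint union of
$$U_\gamma=\bigcup_kQ_k^{-1}(D)\qquad\text{and}\qquad Z=\bigcap_kQ_k^{-1}(B).$$
The first set is an increasing union of discs. It consists exactly of the points whose orbits enter $\operatorname{int}L$.

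By Lemma 7 on $B$, the area of $Q_k^{-1}(B)$ tends to zero and $|Q_k'|\to\infty$ on $Z$. So $Z$ has zero area and, by Cauchy's estimate, misses $\operatorname{int}K_\gamma$. Hence $Z=J_\gamma$ and $U_\gamma=\operatorname{int}K_\gamma$. By Montel's theorem, every neighbourhood of a point of $J_\gamma$ contains a point whose orbit enters $\operatorname{int}L$. So $\partial U_\gamma=J_\gamma$. This proves (a), (b) and (d).

Entering $\operatorname{int}L$ and entering $\{|z|>r\}\cup\{\infty\}$ are open conditions on $(\omega,z)$, and each excludes $z\in J_\omega$. One of them holds at every $(\gamma,z)$ with $z\notin J_\gamma$. This gives $\hat J_\gamma=J_\gamma$ and upper semicontinuity. Any small round disc centred on $J_\gamma$ contains a point of each kind, so it meets $J_\omega$ for all $\omega$ near $\gamma$. This gives lower semicontinuity and proves (c). ∎

**Proof of B.1.** On $A_\gamma$ the only limit is $\infty$, so consider bounded components.

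If $\Gamma\setminus\Gamma_{\min}$ is compact, take it as $S$ above. For $k\ge1$, the block $q_k$ and each nonempty initial part of it map $D$ into $L\Subset D$. They therefore contract the hyperbolic metric of $D$ by a uniform factor. So the distance between the orbits of any two points of $U_\gamma$ tends to zero, and all limits are constant.

Otherwise, some generators $h_j\notin\Gamma_{\min}$ converge to an $h\in\Gamma_{\min}$. Lemma 6 gives $h(M)\subset L\subset M$, so $M\subset K(h)$. Also $L\subset K(g)\subset M$ for every $g\in\Gamma_{\min}$. Hence $M=K(h)=h(M)=L$, and $K(g)=M$ for all $g\in\Gamma_{\min}$.

Put $O=\operatorname{int}M$. By Hurwitz's theorem, any two points of $O=h(O)$ lie in the connected set $h_j(M)\subset O$ for large $j$. So $O$ is connected, and it is simply connected because $M$ is a hull. Each generator maps $O$ into itself, either with degree at least two or with relatively compact image. Its hyperbolic derivative is therefore less than one, uniformly over $\Gamma$ on each compact subset of $O$.

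Suppose $\psi=\lim f_{\gamma,n_j}$ is nonconstant on a bounded component. At each point $z$ of that component, the derivatives $f'_{\gamma,n_j}(z)$ are bounded, so Lemma 7 gives $\psi(z)\in M$. Since $\psi$ is open, $\psi(z)\in O$. Thus the orbit of $z$ eventually stays in $O$ and visits a compact subset of $O$ infinitely often. The chain rule gives $\psi'(z)=0$ for every $z$, a contradiction. ∎

**Proof of B.3.** The postcritical orbits lie in the closed set $W_{S,p}\times(P\cup\{\infty\})$. Since $P\subset U_\gamma$, $\infty\in A_\gamma$ and $\hat J_\gamma=J_\gamma$, the skew product is hyperbolic.

For $\gamma\in W_{S,p}$, every block has at most $p$ letters. So $q_0$, and likewise the $q_k$ with $k\ge1$, range over compact families independent of $\gamma$. Omit $q_0$ if it is the identity.

Apply Section 3 to the ring $B$, with a single block $q$ in place of the pair $g_1,g_2$. This gives a monomial $m_q$ depending only on $\deg q$, a conformal lift $\varphi_q$, an initial map $\Theta_q$ and an operator $T_q$. For the initial block, $q_0^{-1}(B)$ need not lie in $B$. In that case let $\Theta_{q_0}$ be any quasiconformal extension of $\varphi_{q_0}$ to the sphere. Then $T_{q_0}\Psi$ need not be untwisted, but the dilatation bound and (1) still hold.

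The maps $\Theta_q$ can be chosen with a common dilatation bound $\kappa$. Indeed, for $\tilde q$ near $q$, the implicit function theorem gives a holomorphic map $\eta$ close to the identity, defined near $q^{-1}(B)$, with $\tilde q\circ\eta=q$. Fix a smooth cutoff $\chi$ equal to one on $q^{-1}(B)$ and supported close to it, inside $\operatorname{int}B$ for noninitial blocks. We may take
$$\Theta_{\tilde q}=\bigl(\mathrm{id}+\chi\cdot(\eta-\mathrm{id})\bigr)\circ\Theta_q.$$
The first factor is $C^1$-close to the identity, and for noninitial blocks it preserves untwistedness. This gives a local bound, and compactness gives $\kappa$.

The maps $T_{q_0}T_{q_1}\cdots T_{q_k}\Theta_{q_{k+1}}$ are now $\kappa$-quasiconformal, and they agree on $m_{q_0}^{-1}(\partial R)$. By (1), for $j\le k$ they send $(m_{q_j}\circ\dots\circ m_{q_0})^{-1}(R)$ onto $Q_j^{-1}(B)$. These round annuli shrink to a circle. By (Q2), a subsequential limit is $\kappa$-quasiconformal and sends that circle onto $\bigcap_jQ_j^{-1}(B)=J_\gamma$. ∎
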